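\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathscr{B}}
\newcommand{\ub}{\mathscr{U}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\us}{\mathbf{U}}
\newcommand{\vs}{\mathbf{V}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\f}{\infty}
\newcommand{\lle}{\preccurlyeq}
\DeclareMathOperator{\diam}{diam}

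\begin{document}

\title{An exact Hausdorff measure on the bifurcation set of unique expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a positive integer $M$ and $q\in(1,M+1]$, let $\uu_q$ be the set of numbers with exactly one $q$-expansion over $\set{0,1,\ldots,M}$. Let $D(q)$ be its Hausdorff dimension, $H(q)$ the entropy of the corresponding set of sequences, and $\B$ the bifurcation set of $H$. Kalle, Kong, Li and L\"u proved that $\B$ has local dimension $D(q)$ at each $q\in\B$. We strengthen this to an identity between measures,
\[
\HH^{D}(\B\cap E)=\int_{\B\cap E} w(q)\,\HH^{D(q)}(\uu_q)\,dH(q),
\]
where $\HH^D$ is the Hausdorff measure with variable exponent $D$ and $w$ is explicit. We also extend their dimension formula from $\B$ to all subsets of $\B$.

As applications, we show that neither $\B$ nor the set $\ub$ of univoque bases has an exact Hausdorff or packing gauge function in any open interval, and we describe the plateaus of $t\mapsto\dim_H(\ub\cap(1,t])$ in terms of those of $H$.
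\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a positive integer and $q\in(1,M+1]$. A sequence $x=(x_i)\in\set{0,1,\ldots,M}^{\mathbb N}$ is a \emph{$q$-expansion} of the number
\[
\pi_q(x):=\sum_{i=1}^\f x_iq^{-i}.
\]
Write $\uu_q$ for the set of numbers with exactly one $q$-expansion and $\us_q$ for the set of their expansions. The set of \emph{univoque bases} is $\ub=\set{q:1\in\uu_q}$, and its least element is the Komornik--Loreti constant $q_{KL}$. By Komornik, Kong and Li \cite{KKL} and Allaart and Kong \cite{AK1}, the entropy $H(q)=h_{top}(\us_q)$ is a Devil's staircase which vanishes exactly for $q\le q_{KL}$, and
\[
D(q):=\dim_H\uu_q=\frac{H(q)}{\log q}.
\]
Alcaraz Barrera, Baker and Kong \cite{ABBK} found the \emph{plateaus} $[p_L,p_R]$ of $H$, that is, the maximal intervals on which $H$ is constant and positive. What remains is the \emph{bifurcation set}
\[
\B=\set{q:H(p)\ne H(q)\textrm{ for all }p\ne q}=(q_{KL},M+1]\setminus\bigcup[p_L,p_R].
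\]

The main theorem of Kalle, Kong, Li and L\"u \cite[Theorem 2]{KKLL} says that
\begin{equation}\label{eq:KKLL}
\lim_{\de\to0}\dim_H(\B\cap(q-\de,q+\de))=D(q)\qquad\textrm{for all }q\in\overline\B.
\end{equation}
From it they deduced that
\begin{equation}\label{eq:phi}
\phi(t):=\dim_H(\ub\cap(1,t])=\max_{q\le t}D(q).
\end{equation}
They asked for a description of the plateaus of $\phi$, and for the dimension of $\ub$ in an arbitrary interval. Allaart, Baker and Kong \cite{ABK} then showed that for $q>q_{KL}$
\begin{equation}\label{eq:ABK}
\lim_{\de\to0}\dim_H(\ub\cap(q-\de,q+\de))\le D(q),\quad\textrm{with equality if and only if }q\in\overline\B.
\end{equation}
Allaart and Kong \cite{AK2} computed this limit for every $q$ and answered the second question.

These results concern dimension only. Our first theorem determines the measure. Since the dimension of $\B$ changes from point to point, we let the exponent vary (cf.\ \cite{Dever}). Put $\Omega=(q_{KL},M+1)$, and for $E\subset\Omega$ let
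\[
\HH^D(E):=\lim_{\de\to0}\ \inf\Big\{\sum_j|I_j|^{\sup_{I_j}D}:\ E\subset\bigcup_jI_j,\ |I_j|\le\de\Big\},
\]
where the $I_j$ are open subintervals of $\Omega$. Let $\al(q)=(\al_i(q))$ be the lexicographically largest $q$-expansion of $1$ that does not end in $0^\f$. For $q\in\B\cap\Omega$ and $\la=e^{H(q)}$ define
\[
A(q)=\sum_{i=1}^\f\frac{i\,(2\al_i(q)-M)}{\la^{i+1}},\qquad
B(q)=\sum_{i=1}^\f\frac{i\,\al_i(q)}{q^{i+1}},\qquad
w(q)=\frac{\la(\la-1)}{2M}\,\frac{A(q)}{B(q)^{D(q)}}.
\]
Below, $\HH^{D(q)}$ is the ordinary Hausdorff measure of dimension $D(q)$.

\begin{main}\label{t1}
For every Borel set $E\subset\Omega$,
\[
\HH^D(\B\cap E)=\HH^D(\ub\cap E)=\int_{\B\cap E}w(q)\,\HH^{D(q)}(\uu_q)\,dH(q).
\]
The integrand is positive and at most $\la^2/(2\la-2)$. As a function on $\B\cap\Omega$, it is continuous at every $q$ with $H(q)\notin\set{2^{-j}\log2:j\ge0}$. For all such $q$ we therefore have
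\[
\lim_{\de\to0}\frac{\HH^D(\B\cap(q-\de,q+\de))}{H(q+\de)-H(q-\de)}=w(q)\,\HH^{D(q)}(\uu_q).
\]
\end{main}

\begin{remark}\mbox{}
\begin{enumerate}
\item In particular, $0<\HH^D(\B\cap I)<\f$ for every open interval $I$ that meets $\B$ and has closure in $\Omega$. Hence $\inf_ID\le\dim_H(\B\cap I)\le\sup_ID$, and \eqref{eq:KKLL} follows.
\item The bases excluded from the continuity statement accumulate only at $q_{KL}$. Some exclusion is necessary; see Section \ref{sec:final}.
\end{enumerate}
\end{remark}

Our second theorem extends \eqref{eq:KKLL} to arbitrary subsets of $\B$, and to the packing dimension $\dim_P$.

\begin{main}\label{t2}
Let $\dim$ be either $\dim_H$ or $\dim_P$. For every non-empty set $E\subset\B$,
\[
\Big(\inf_ED\Big)\dim H(E)\le\dim E\le\Big(\sup_ED\Big)\dim H(E).
\]
\end{main}

Formula \eqref{eq:KKLL} is the case $E=\B\cap(q-\de,q+\de)$, in which $H(E)$ is an interval minus a countable set.

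Theorem \ref{t2} also shows that no single gauge function can replace the variable exponent in Theorem \ref{t1}. A \emph{gauge function} is a continuous increasing function $g$ with $g(0)=0$. We write $\HH^g$ and $\mathcal P^g$ for the associated Hausdorff and packing measures.

\begin{main}\label{t3}
Let $X$ be $\B$ or $\ub$, let $I$ be an open interval meeting $X$, and put $s=\dim_H(X\cap I)$. Let $g$ be a gauge function.
\begin{enumerate}[{\rm(i)}]
\item If $\limsup_{r\to0}\frac{\log g(r)}{\log r}\ge s$, then $\HH^g(X\cap I)=0$. Otherwise $\HH^g$ is not $\si$-finite on $X\cap I$.
\item The same holds for $\mathcal P^g$, with $\liminf$ in place of $\limsup$.
\end{enumerate}
\end{main}

\begin{remark}
Taking $g(r)=r^s$ gives $\HH^{\phi(t)}(\ub\cap(1,t])=0$ for every $t>q_{KL}$. For $t=M+1$ this is the classical fact that $\ub$ is Lebesgue null (see \cite{EJK,KKL}).
\end{remark}

Our last theorem addresses the first question of \cite{KKLL}.

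\begin{main}\label{t4}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item The local maxima of $D$ in $\Omega$ are exactly the left endpoints $p_L$ of the plateaus of $H$.
\item The plateaus of $\phi$ in $\Omega$ are exactly the intervals $[p_L,r]$, where $p_L$ is such a left endpoint with $D(p_L')<D(p_L)$ for all left endpoints $p_L'<p_L$, and $r=\inf\set{q>p_L:D(q)>D(p_L)}$. Moreover, $r\in\B$.
\item The set $\mathscr R$ of points of $\Omega$ at which $\phi$ is not locally constant is nowhere dense in $\overline\B$. Nevertheless,
\[
\lim_{\de\to0}\dim_H(\mathscr R\cap(q-\de,q+\de))=D(q)\qquad\textrm{for all }q\in\mathscr R.
\]
\end{enumerate}
\end{main}

The proofs read the sequence $\al(q)$ in two bases at once: in base $q$ with digits $\al_i$, and in base $e^{H(q)}$ with digits $2\al_i-M$. Several ingredients are adapted from earlier work. The second reading is a form of the kneading theory of Milnor and Thurston \cite{MT}. For unimodal maps, Tiozzo \cite{Ti} derived H\"older estimates for the entropy from the simplicity of the leading zero of the kneading series (see also \cite{CT}), and Lemmas \ref{l:mvt} and \ref{l:holder} follow that approach. Lemma \ref{l:renorm} is the usual period doubling renormalization; for unique expansions see \cite{Al,AK2}. Hausdorff measure is computed as the reciprocal of a maximal density, as is done for self-similar sets in \cite{AS}. Finally, the comparison of magnified pieces of parameter space and phase space is in the spirit of Tan Lei \cite{Tan}.

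The paper is organized as follows. Section \ref{sec:prelim} recalls known facts and sets up the second reading of $\al(q)$. In Section \ref{sec:phase} we express $\HH^{D(q)}(\uu_q)$ through an extremal constant, and Section \ref{sec:aux} contains two estimates in parameter space. Theorem \ref{t1} is proved in Section \ref{sec:measure}, Theorems \ref{t2} and \ref{t3} in Section \ref{sec:subsets}, and Theorem \ref{t4} in Section \ref{sec:plateaus}. We close with a remark and two questions.

\section{Unique expansions and a linear model}\label{sec:prelim}

\subsection{Unique expansions}
Sequences, and words of equal length, are ordered lexicographically. We write $\si$ for the left shift, $x|_n=x_1\ldots x_n$ and $\overline x=(M-x_i)$. Two sequences \emph{split at $n$} if $n$ is the first index at which they differ. Let
\[
\vs_q=\big\{x:\overline{\al(q)}\lle\si^nx\lle\al(q)\textrm{ for all }n\ge0\big\},
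\]
and let $\LL_n(\vs_q)$ be the set of words of length $n$ in this subshift. The following facts are collected in \cite[Section 2]{KKLL} and \cite{ABK}; see \cite{ABBK,AK1,dVKL,KKL} for proofs.

\begin{lemma}\label{l:known}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item The map $\al$ is an increasing bijection from $(1,M+1]$ onto the set of sequences $a$ that do not end in $0^\f$ and satisfy $\si^na\lle a$ for all $n$.
\item $x\in\us_q$ if and only if $\si^nx\prec\al(q)$ whenever $x_n<M$, and $\si^nx\succ\overline{\al(q)}$ whenever $x_n>0$.
\item $H(q)=h_{top}(\vs_q)$. This function is continuous and non-decreasing, $0<D<1$ on $\Omega$, and $D(M+1)=1$.
\item $\B\subset\ub$. If $q\in\B\cap\Omega$, then $\overline{\al(q)}\prec\si^n\al(q)\prec\al(q)$ for all $n\ge1$.
\item If $[p_L,p_R]$ is a plateau of $H$, then $\al(p_L)$ is periodic and belongs to $\vs_{p_L}$.
\end{enumerate}
\end{lemma}

Put $\La=e^H$, let $\mu$ be the Stieltjes measure of $\La$, and let
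\[
\B_0=\B\cap\Omega,\qquad\B_1=\set{q\in\B_0:H(q)\ne2^{-j}\log2\textrm{ for all }j\ge0}.
\]
The map $\La$ is an increasing bijection from $\B_0$ onto a co-countable subset of $(1,M+1)$. So $\mu$ is carried by $\B_1$, and $\mu(I)=\diam\La(I\cap\B_0)$ for intervals $I\subset\Omega$. If $q\in\B_0$, then $\La(p)\to\La(q)$ implies $p\to q$. This in turn implies $\al(p)\to\al(q)$, because every limit point of $\al(p)$ is a $q$-expansion of $1$.

Whenever a base $q$ is fixed, we abbreviate
\[
\al=\al(q),\quad s=D(q),\quad\la=\La(q)=q^s,\quad A=A(q),\quad B=B(q).
\]

We need two distance estimates. Let $S=\max_{\vs_q}\pi_q$. A sequence $x\in\vs_q$ that splits from $\al$ at $n$ has $\pi_q(x)\le1+q^{-n}(S-1)$. Hence $S\le1$, and by symmetry $\pi_q(\vs_q)\subset[\gamma_q,1]$ with $\gamma_q=\frac M{q-1}-1$. Note that $\gamma_q>0$ on $\Omega$. Consequently,
\begin{equation}\label{eq:sep}
\gamma_q\,q^{-n}\le\pi_q(y)-\pi_q(x)\le q^{1-n}\qquad\textrm{if }x\prec y\textrm{ in }\vs_q\textrm{ split at }n.
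\end{equation}
Next, by the argument of \cite[(4.2)]{KKLL},
\begin{equation}\label{eq:diam}
p'-p\le(p')^{1-n}\qquad\textrm{if }p<p'\textrm{ and }\al(p)|_n=\al(p')|_n.
\end{equation}
Indeed, if $a_1\ldots a_n$ is the common prefix, then $1-(p')^{-n}\le\sum_{i\le n}a_i(p')^{-i}\le p/p'$.

\subsection{The linear model}
Call $2x_i-M$ the \emph{signed digits} of $x$. For $z>1$ and $1<\la\le M+1$ put
\[
\psi_z(x)=\sum_{i=1}^\f(2x_i-M)z^{-i},\qquad
\X_\la=\set{x:|\psi_\la(\si^nx)|\le1\textrm{ for all }n\ge0}.
\]
Then $\psi_z(\overline x)=-\psi_z(x)$, and $\psi_z(x)$ is locally Lipschitz in $z$, uniformly in $x$. A limit of elements of $\X_{\la'}$, as $\la'\to\la$, belongs to $\X_\la$. We call $\psi_\la(x)$ the \emph{value} of $x\in\X_\la$, and $x$ a \emph{code} of its value. A code $x$ is \emph{regular} if $|\psi_\la(\si^nx)|<1$ for all $n\ge0$.

\begin{lemma}\label{l:codes}\mbox{}
\begin{enumerate}[{\rm(i)}]
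\item Every point of $[-1,1]$ has a code, and all but countably many have a regular code.
\item If $x\prec y$ in $\X_\la$ split at $n$, then $\psi_\la(x)\le\psi_\la(y)$. Equality forces $\psi_\la(\si^nx)=1$ and $\psi_\la(\si^ny)=-1$. In particular, a regular code is the only code of its value.
\item If $1$ has only one code, then the regular codes are dense in $\X_\la$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|t|\le1$, then $|\la t-e|\le1$ for some signed digit $e$. Iterating gives a code of $t$. The value of a non-regular code is determined by a finite word and a sign. This proves (i). Part (ii) follows from
\begin{equation}\label{eq:split}
\la^n(\psi_\la(y)-\psi_\la(x))=2(y_n-x_n)+\psi_\la(\si^ny)-\psi_\la(\si^nx).
\end{equation}
For (iii), let $x$ be non-regular and let $n\ge0$ be minimal with $|\psi_\la(\si^nx)|=1$; say $\psi_\la(\si^nx)=1$. Regular codes $y$ with $\psi_\la(y)\to1$ converge to $\si^nx$ by compactness, and $x|_n\,y$ is eventually a regular code.
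\end{proof}

\begin{lemma}\label{l:model}
Let $q\in\B_0$, or let $q$ be the left endpoint of a plateau of $H$. Then $\vs_q\subset\X_\la$, $\psi_\la(\al)=1$, and $\psi_\la(\si^n\al)>-1$ for all $n$. Moreover, with $L_n=\#\LL_n(\vs_q)$,
\begin{equation}\label{eq:gen}
G(t):=\sum_{n\ge0}L_nt^n=\frac1{(1-t)(1-\psi_{1/t}(\al))}\qquad(0<t<1/\la).
\end{equation}
If $q\in\B_0$, then $\vs_q=\X_\la$, the only code of $1$ is $\al$, and no point has three codes.
\end{lemma}

\begin{proof}
Since $\al,\overline\al\in\vs_q$, the set $\LL_n(\vs_q)$ consists of the words $d\mathbf u$ with $d$ a digit, $\mathbf u\in\LL_{n-1}(\vs_q)$ and $\overline\al|_n\lle d\mathbf u\lle\al|_n$. Let $r_n(x)$ be the lexicographic rank of $x|_n$ in $\LL_n(\vs_q)$. For $x,y\in\vs_q$ it follows that
\[
r_n(y)-r_n(x)=(y_1-x_1)L_{n-1}+r_{n-1}(\si y)-r_{n-1}(\si x)=\sum_{i=1}^n(y_i-x_i)L_{n-i}.
\]
Hence
\[
\sum_{n\ge1}(r_n(y)-r_n(x))t^n=\tfrac12G(t)\big(\psi_{1/t}(y)-\psi_{1/t}(x)\big).
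\]
The choice $x=\overline\al$, $y=\al$ gives \eqref{eq:gen}. Let $t\nearrow1/\la$. Since $L_n\ge\la^n$, we have $G(t)\to\f$, so $\psi_\la(\al)=1$. The last display also shows that $\psi_\la$ is non-decreasing on $\vs_q$. Thus $\vs_q\subset\X_\la$.

Suppose that $|\psi_\la(\si^k\al)|=1$ for some $k\ge1$, and take $k$ minimal. If this value is $1$, let $\mathbf a=\al|_k$. If it is $-1$, then $2\al_k-M\ge1-\la>-M$, and we let $\mathbf a=\al_1\ldots\al_{k-1}(\al_k-1)$. In both cases $\psi_\la(\mathbf a\al)=1=\psi_\la(\al)$. Therefore $\psi_\la(\mathbf a^\f)=1$, and
\[
\psi_\la(\si^j\mathbf a^\f)=\psi_\la(\si^j\al)\in(-1,1)\qquad(0<j<k).
\]
By Lemma \ref{l:codes} (ii), $\mathbf a^\f$ is the smallest code of $1$, and $\si^j\mathbf a^\f\lle\mathbf a^\f$ for all $j$. So $\mathbf a^\f=\al(p)$ for some $p\le q$. Every regular code lies in $\vs_p$, again by Lemma \ref{l:codes} (ii). Thus $[-1,1]$ is covered, up to a countable set, by $\#\LL_n(\vs_p)$ intervals of length $2\la^{-n}$. This gives $H(p)\ge H(q)$, and our hypothesis on $q$ forces $p=q$. Hence $\al=\mathbf a^\f$, and no shift of $\al$ has value $-1$.

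If $q\in\B_0$, then $\al$ is not periodic, so $|\psi_\la(\si^k\al)|<1$ for all $k\ge1$. Therefore $\al$ is the only code of $1$. It is then the largest element of $\X_\la$, which gives $\X_\la\subset\vs_q$. If $x\prec y\prec y'$ were codes of one point, then $y$ would end both in $\overline\al$ and in $\al$, which is impossible.
\end{proof}

\subsection{Renormalization and transversality}
Let $q\in\B_0$. If $\la>2$, put $m=1$, $\beta=\la$, $\psi^*=\psi$ and $\Z=\X_\la$. If $\la\le2$, let $m$ be the power of $2$ for which $\beta:=\la^m\in(\sqrt2,2]$, and let $\psi^*$ and $\Z$ be the map $\psi$ and the set $\X_\beta$ for the alphabet $\set{0,1}$.

\begin{lemma}\label{l:renorm}
There are a continuous, strictly increasing map $\Theta$, defined on all sequences over the alphabet of $\Z$, and a polynomial $P$, positive on $[0,1)$, such that $\Theta(\Z)\subset\X_\la$ and
\begin{equation}\label{eq:renorm}
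1-\psi_z(\Theta u)=P(1/z)\big(1-\psi^*_{z^m}(u)\big)\qquad\textrm{for all }z>1.
\end{equation}
They depend only on $M$, on $m$, and on whether $\la>2$.
\end{lemma}

\begin{proof}
If $\la>2$, take the identity map and $P=1$. Otherwise we work with signed digits. Let $e_i=\pm1$ and $K(t)=1-\sum e_it^i$. Suppose that $z_n=\sum_{i\ge1}e_{n+i}b^{-i}$ lies in $[-1,1]$ for all $n\ge0$, for some $b>1$.

The operation $(e_i)\mapsto(1,e_1,-e_1,e_2,-e_2,\ldots)$ replaces $K(t)$ by $(1-t)K(t^2)$. In base $c=\sqrt b$, the tails of the new sequence have values $(c-1)z_n$ or $(\pm1+(c-1)z_n)/c$. These lie in $[-1,1]$. Apply this operation $\log_2m$ times. This defines $\Theta$ for odd $M$.

For even $M$, follow it by $(e_i)\mapsto(e_i-e_{i-1})_{i\ge1}$, where $e_0=-1$. This produces signed digits in $\set{0,\pm2}$ and replaces $K(t)$ by $(1-t)K(t)$. In base $b$ the new tails have values $((b-1)z_n-e_n)/b\in[-1,1]$.
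\end{proof}

By \eqref{eq:renorm} and Lemma \ref{l:model}, the point $1$ has exactly one code $a$ in $\Z$, and $\Theta a=\al$. So regular codes are dense in $\Z$, as well as in $\X_\la$.

\begin{lemma}\label{l:mvt}
Let $q\in\B_0$. Then $A>0$. As $p,p'\to q$ in $\B_0$,
\begin{equation}\label{eq:mvt}
\begin{split}
1-\pi_{p'}(\al(p))&=(B+o(1))(p'-p),\\
1-\psi_{\La(p')}(\al(p))&=(A+o(1))(\La(p')-\La(p)).
\end{split}
\end{equation}
There is $c>0$ such that, for $p<p'$ in $\B_0$ close enough to $q$,
\begin{equation}\label{eq:psep}
p'-p\ge c\,(p')^{-n}\qquad\textrm{if }\al(p)\textrm{ and }\al(p')\textrm{ split at }n.
\end{equation}
\end{lemma}

\begin{proof}
Let $e_i$ be the signed digits of $a$, and let $z_n=\psi^*_\beta(\si^na)$. Differentiating \eqref{eq:renorm} at $z=\la$ shows that $A$ is a positive multiple of
\[
S=\sum_{i\ge1}ie_i\beta^{-i}=\sum_{n\ge0}z_n\beta^{-n}.
\]
If $\beta>2$, then $S\ge1-1/(\beta-1)>0$. Let $\sqrt2<\beta\le2$. Then $e_{n+1}$ is the sign of $z_n$ whenever $z_n\ne0$. So $z_0=1$, $z_1=\beta-1$ and $z_2=\beta^2-\beta-1$. For $\beta\ge3/2$ we get
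\[
S\ge3-\frac2\beta-\frac1{\beta^2}-\frac1{\beta^2(\beta-1)}\ge\frac13.
\]
For $\beta<3/2$ we have $z_2<0$ and $z_3=(\beta-1)^2(\beta+1)>0$, so
\[
S\ge3-\frac2\beta-\frac1{\beta^2}-\frac1{\beta^3(\beta-1)}\ge\frac52-\sqrt2-\frac1{4-2\sqrt2}>0.
\]

Since $\pi_p(\al(p))=1=\psi_{\La(p)}(\al(p))$ and $\al(p)\to\al$, the mean value theorem gives \eqref{eq:mvt}. Finally, \eqref{eq:psep} follows from the first line of \eqref{eq:mvt} and from \eqref{eq:sep} in base $p'$.
\end{proof}

\section{Hausdorff measure of $\uu_q$}\label{sec:phase}

Throughout this section $q\in\B_0$. For $x\prec y$ in $\vs_q=\X_\la$ put
\[
R_q(x,y)=\frac{\psi_\la(y)-\psi_\la(x)}{(\pi_q(y)-\pi_q(x))^s}.
\]
Since $\la=q^s$, this ratio does not change when a common prefix is added to $x$ and $y$ or removed from them. By \eqref{eq:renorm},
\[
\pi_z(\Theta v)-\pi_z(\Theta u)=P(1/z)\big(\pi_{z^m}(v)-\pi_{z^m}(u)\big),
\]
so $R_q(\Theta u,\Theta v)$ is likewise unaffected by a common prefix of $u$ and $v$. Define
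\[
\kappa(q)=\max\set{R_q(\Theta u,\Theta v):u,v\in\Z,\ u_1=v_1,\ u_2<v_2}.
\]
The maximum exists by compactness and \eqref{eq:sep}. It bounds $R_q(\Theta u,\Theta v)$ for all $u\prec v$ in $\Z$ with $u_1=v_1$, and so it is positive.

\begin{lemma}\label{l:cover}
Let $J\subset[-1,1]$ be an open interval and let $d$ be a digit of the alphabet of $\Z$. There is a non-empty word $\cc$ such that $\cc u\in\Z$ and $\psi^*_\beta(\cc u)\in J$ for all $u\in\Z$ with $u_1=d$. If $\la>2$, one word serves for all $u\in\Z$.
\end{lemma}

\begin{proof}
Assign the interval $[-1,1]$ to the empty word, and put $F(\cc d')=(\beta F(\cc)-e)\cap[-1,1]$, where $e$ is the signed digit of $d'$. For $u\in\Z$ we have $\cc u\in\Z$ if and only if $\psi^*_\beta(u)\in F(\cc)$. The lengths $|F(\cc d')|$ add up to $\beta|F(\cc)|$. Start with a long prefix $\cc$ of a regular code with value in $J$. Then $|F(\cc)|>0$, and all codes beginning with $\cc$ have values in $J$. We now extend $\cc$.

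Let $\beta>2$. Unless some $F(\cc d')$ equals $[-1,1]$, at most two of these intervals have positive length, and one of them has length at least $\beta|F(\cc)|/2$. Lengths cannot grow geometrically forever, so some extension has $F=[-1,1]$.

Let $\sqrt2<\beta\le2$. If $0$ is not interior to $F(\cc)$, then one extension has length $\beta|F(\cc)|$. Otherwise one extension has length at least $\beta|F(\cc)|/2$ and has $1$ or $-1$ as an endpoint. Either this interval contains $0$, or a further extension has length at least $\beta^2|F(\cc)|/2$. So we eventually reach a word $\cc$ for which $F(\cc)$ contains $[0,1]$ or $[-1,0]$; say the former. Then $F(\cc1)\supset[-1,0]$. Since codes beginning with $1$ have values in $[0,1]$, and codes beginning with $0$ have values in $[-1,0]$, one of the words $\cc$, $\cc1$ is as required.
\end{proof}

\begin{lemma}\label{l:kappa}
Let $\eta=P(1/\la)$.
\begin{enumerate}[{\rm(i)}]
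\item If $x\prec y$ in $\vs_q$ and $\psi_\la(x)>1-\eta$, then $R_q(x,y)\le\kappa(q)$.
\item For every open interval $J\subset[-1,1]$ and every $c<\kappa(q)$, there are regular codes $x\prec y$ with values in $J$ and $R_q(x,y)>c$.
\item The function $\kappa:\B_0\to(0,\f)$ is continuous at every point of $\B_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\la>2$, add a common prefix to $x$ and $y$ by Lemma \ref{l:cover}. Let $\la\le2$. By density we may assume that $x$ and $y$ are regular. By \eqref{eq:renorm}, every point of $(1-\eta,1]$ has a code $\Theta u$ with $u\in\Z$ and $\psi_\beta^*(u)>0$, and then $u_1=1$. So $x=\Theta u$ and $y=\Theta v$ with $u_1=v_1$.

(ii) Take regular codes $x'\prec y'$ with values in $J$, splitting at $n$, and let $\mathbf w=x'|_n$. If $x\in\X_\la$ and $\psi_\la(x)\ge\psi_\la(\si^nx')$, then
\[
\psi_\la(\si^jx')\le\psi_\la(\si^j(\mathbf wx))\le\psi_\la(\si^jy')\qquad(0\le j<n).
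\]
So $\mathbf wx$ is a code with value in $J$. Let $u,v$ attain $\kappa(q)$. Since $\psi_\la(\si^nx')<1$, Lemma \ref{l:cover}, applied to an interval close to $1$, gives a word $\cc$ such that $\mathbf w\Theta(\cc u)$ and $\mathbf w\Theta(\cc v)$ are codes with values in $J$. Their ratio is $\kappa(q)$. Now approximate them by regular codes.

(iii) Let $p\to q\in\B_1$ in $\B_0$. Eventually $m$, $P$ and $\Theta$ are the same for $p$ as for $q$. Write $\Z_p$ for the set $\Z$ belonging to $p$. Limits of elements of $\Z_p$ lie in $\Z_q$. Conversely, if $u\in\Z_q$ is regular, then the codes in $\Z_p$ of the point $\psi_\beta^*(u)$ converge to $u$. Regular codes are dense, so $\Z_p\to\Z_q$ in the Hausdorff metric. The condition $u_1=v_1$, $u_2<v_2$ is open and closed, and $R_p(\Theta u,\Theta v)$ is jointly continuous in $(p,u,v)$. Hence $\kappa(p)\to\kappa(q)$.
\end{proof}

We will apply the next lemma in phase space and again in parameter space. Its first part is the classical density theorem, adapted to a variable exponent. Let $\nu$ be a finite non-atomic Borel measure on an open interval, and let $d$ be a continuous function on that interval with values in $(0,1]$. Put $\tau(I)=|I|^{\sup_Id}$, define $\HH^d$ in the same way as $\HH^D$, and let
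\[
\Delta(x)=\limsup_{I\ni x,\ |I|\to0}\frac{\nu(I)}{\tau(I)},
\]
where $I$ runs over open intervals.

\begin{lemma}\label{l:density}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item If $\Delta>0$ on a Borel set $E$, then $\HH^d(E)=\int_E\Delta^{-1}d\nu$.
\item Let $\theta$ be a positive function. Suppose that for $\nu$-almost every $x$ and every $c<\theta(x)$ there are intervals $I_n'\ni x$ with $|I_n'|\to0$, and open intervals $I_n\subset I_n'$, such that $\nu(I_n)>c\,\tau(I_n)$ and $\inf_n\nu(I_n)/\nu(I_n')>0$. Then $\Delta\ge\theta$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_{c,r}$ be the relatively closed set of points $x$ such that $\nu(I)\le c\,\tau(I)$ for all open $I\ni x$ with $|I|<r$.

(i) If $\Delta<c$ on $E$, then $E\cap E_{c,r}$ increases to $E$ as $r\to0$, and so $\nu(E)\le c\,\HH^d(E)$. Suppose instead that $\Delta>c$ on $E$, and let $O\supset E$ be open. The Vitali covering lemma gives disjoint intervals $I_j\subset O$, as short as we please, with $\nu(I_j)>c\,\tau(I_j)$ and
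\[
E\subset\bigcup_{j\le k}\overline{I_j}\cup\bigcup_{j>k}5I_j\qquad\textrm{for every }k.
\]
Short intervals satisfy $\tau(5I)\le5\tau(I)$, and $\sum\tau(I_j)\le\nu(O)/c$. Letting $k\to\f$ and then shrinking $O$, we get $\HH^d(E)\le\nu(E)/c$. In particular $\HH^d(\set{\Delta=\f})=0$. Apply both bounds to the sets $E\cap\set{t^j\le\Delta<t^{j+1}}$, $j\in\mathbb Z$, and let $t\searrow1$.

(ii) If $x$ is as in the hypothesis and $c<\theta(x)$, then $I_n$ misses $E_{c,r}$ for large $n$. So $x$ is not a $\nu$-density point of $E_{c,r}$. By Lebesgue's density theorem, transported by the distribution function of $\nu$, we have $\theta\le c$ almost everywhere on $E_{c,r}$. Now let $c$ and $r$ run over the positive rationals.
\end{proof}

\begin{proposition}\label{p:phase}
For $q\in\B_0$ we have
\[
\HH^s(\uu_q)=\frac{2M}{(\la-1)\kappa(q)}\qquad\textrm{and}\qquad\kappa(q)\ge2(\la-1)A.
\]
\end{proposition}

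\begin{proof}
Write $\kappa=\kappa(q)$, and use \eqref{eq:sep} to identify $\vs_q$ with $\pi_q(\vs_q)$. The non-decreasing surjection $\psi_\la:\vs_q\to[-1,1]$ extends to a continuous function on $\mathbb R$ which is constant on each complementary interval. Let $\nu$ be its Stieltjes measure. We first show that
\begin{equation}\label{eq:phase}
\HH^s|_{\vs_q}=\nu/\kappa,
\end{equation}
using Lemma \ref{l:density} with $d\equiv s$. Let $[x]_n=\set{y\in\vs_q:y|_n=x|_n}$. This set has diameter at most $q^{-n}$, and $\psi_\la(\si^n[x]_n)$ is an interval of length $\la^n\nu([x]_n)\le2$.

Call $x$ \emph{thin} if $\la^n\nu([x]_n)\to0$. Choose $N$ with $\la^N>2$. No point has three codes, so by compactness there is $\de>0$ such that every $Y\subset\vs_q$ with $\diam\psi_\la(Y)\le\de$ has at most two prefixes of length $N$. Hence the set of $x$ with $\la^n\nu([x]_n)\le\de$ for all $n\ge k$ has $O(2^j)$ prefixes of length $k+jN$. It follows that the thin points form a null set for both $\nu$ and $\HH^s$.

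If $x$ is not thin, then $\Delta(x)>0$. Moreover, along a subsequence the intervals $\psi_\la(\si^n[x]_n)$ contain a fixed open interval $J$. Given $c<\kappa$, take $y\prec y'$ from Lemma \ref{l:kappa} (ii). Then $x|_n\,y$ and $x|_n\,y'$ belong to $\vs_q$. The open interval $I_n$ between them and the convex hull $I_n'$ of $[x]_n$ satisfy the hypothesis of Lemma \ref{l:density} (ii). Thus $\Delta\ge\kappa$ almost everywhere.

If $|\psi_\la(\si^jx)|>1-\eta$ for some $j$, then $\Delta(x)\le\kappa$. This follows from Lemma \ref{l:kappa} (i), after removing the prefix $x|_j$ from the sequences near $x$ and reflecting if necessary. Choose $p<q$ in $\B_0$ with $\psi_\la(\al(p))>1-\eta$. All remaining $x$ lie in $\vs_p$, and $\nu(\vs_p)\le2\la^{-n}\#\LL_n(\vs_p)\to0$ because $H(p)<H(q)$. So $\Delta=\kappa$ almost everywhere, and \eqref{eq:phase} follows.

By Lemma \ref{l:known} (i) and (ii), up to a countable set $\us_q$ consists of
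\begin{itemize}
\item the sequences $cx$ with $0<c<M$ and $x\in\vs_q$;
\item the sequences $0^jcx$ with $j\ge1$, $c\ge1$, $x\in\vs_q$ and $cx\prec\al$, and their reflections.
\end{itemize}
In the second family, the $\nu$-measure of the allowed tails $x$, summed over the digit $c$, is $2(\al_1-1)+1+\psi_\la(\si\al)=M+\la-1$. A prefix of length $n$ multiplies $\HH^s$ by $\la^{-n}$. Therefore
\[
\kappa\,\HH^s(\uu_q)=\frac{2(M-1)}\la+\frac{2(M+\la-1)}{\la(\la-1)}=\frac{2M}{\la-1}.
\]
Finally, covering $\vs_q$ by the sets $[x]_n$ and using \eqref{eq:gen}, we get
\[
\frac2\kappa=\HH^s(\vs_q)\le\liminf_{n\to\f}L_n\la^{-n}\le\lim_{t\nearrow1/\la}(1-\la t)G(t)=\frac1{(\la-1)A}.\qedhere
\]
\end{proof}

\section{Auxiliary estimates}\label{sec:aux}

The first estimate says that bases with very close entropies have few distinct prefixes.

\begin{lemma}\label{l:three}
Let $q\in\B_0$ and $N\ge1$. There is $\de>0$ with the following property. Suppose that $p_1<p_2<p_3$ lie in $\B_0\cap(q-\de,q+\de)$, that the sequences $\al(p_i)$ have a common prefix of length $n\ge0$, and that
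\[
\La(p_3)-\La(p_1)\le\de\La(p_3)^{-n}.
\]
Then two of the three sequences have a common prefix of length $n+N$.
\end{lemma}

\begin{proof}
Put $\la'=\La(p_3)$. Since $\psi_{\La(p_i)}(\al(p_i))=1$,
\[
\psi_{\la'}(\si^n\al(p_3))-\psi_{\la'}(\si^n\al(p_i))=(\la')^n\big(1-\psi_{\la'}(\al(p_i))\big)=O(\de).
\]
Suppose there are counterexamples with $\de\to0$. Along a subsequence, the three tails $\si^n\al(p_i)\in\X_{\La(p_i)}$ converge to three codes in $\X_\la$ of the same point. These codes have different prefixes of length $N$, contrary to Lemma \ref{l:model}.
\end{proof}

The second estimate bounds the increments of $\La$, with a constant that will turn out to be optimal. For $q\in\B_0$ put
\[
\theta(q)=\frac{B(q)^{D(q)}\kappa(q)}{A(q)}.
\]

\begin{lemma}\label{l:holder}
Let $q\in\B_1$. As $p<p'$ tend to $q$ in $\B_0$,
\[
\La(p')-\La(p)\le(\theta(q)+o(1))(p'-p)^{D(p')}.
\]
In particular, $D$ is H\"older continuous in a neighbourhood of $q$.
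\end{lemma}

\begin{proof}
Both $\al(p)$ and $\al(p')$ belong to $\vs_{p'}$. By \eqref{eq:mvt},
\[
\frac{\La(p')-\La(p)}{(p'-p)^{D(p')}}=\Big(\frac{B^s}A+o(1)\Big)R_{p'}(\al(p),\al(p')).
\]
We have $\psi_{\La(p')}(\al(p))\to1$, while $P(1/\La(p'))\to P(1/\la)>0$. By Lemma \ref{l:kappa}, the last factor is eventually at most $\kappa(p')$, and $\kappa(p')\to\kappa(q)$. The final assertion follows because $\mu(I)=\diam\La(I\cap\B_0)$.
\end{proof}

\section{Hausdorff measure of $\B$}\label{sec:measure}

In this section we apply Lemma \ref{l:density} to the measure $\mu$ and the exponent $D$ on $\Omega$. For $q\in\B_0$ let
\[
C_n(q)=\set{p\in\B_0:\al(p)|_n=\al(q)|_n}.
\]
This is the intersection of $\B_0$ with an interval. By \eqref{eq:diam}, its points lie within $q^{1-n}$ of $q$. Let
\[
T=\set{q\in\B_0:\La(q)^n\mu(C_n(q))\to0}.
\]

\begin{lemma}\label{l:thin}
$\mu(T)=\HH^D(T)=0$.
\end{lemma}

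\begin{proof}
Fix $q\in\B_0$, choose $N$ with $q_{KL}^{Ns/2}>2$, and take $\de$ from Lemma \ref{l:three}. Let $W\subset(q-\de,q+\de)$ be a neighbourhood of $q$ on which $D>s/2$. Then $T\cap W$ is contained in the union of the sets
\[
T_k=\set{p\in\B_0\cap W:\mu(C_n(p))\le\de\La(p)^{-n}\textrm{ for all }n\ge k}.
\]
By Lemma \ref{l:three}, $T_k$ is covered by $O(2^j)$ sets $C_{k+jN}(p)$ with $p\in T_k$. Each has diameter $O(q_{KL}^{-jN})$ and $\mu$-measure $O(q_{KL}^{-jNs/2})$. Letting $j\to\f$ shows that $T_k$ is null for both measures. Countably many such $W$ cover $\B_0$.
\end{proof}

\begin{proposition}\label{p:param}
We have $\Delta>0$ on $\B_1\setminus T$, and $\Delta=\theta$ almost everywhere with respect to $\mu$.
\end{proposition}

\begin{proof}
Let $q\in\B_1$. Since $D$ is H\"older continuous near $q$, we have $|I|^{D(p)}=(1+o(1))\tau(I)$ uniformly in $p\in I$, as $I\ni q$ shrinks. So Lemma \ref{l:holder} gives $\Delta(q)\le\theta(q)$.

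Now let $q\in\B_1\setminus T$, and restrict $n$ to a subsequence along which $\la^n\mu(C_n(q))$ is bounded away from zero. Since $\diam C_n(q)=O(q^{-n})$, we have $\Delta(q)>0$. Apply \eqref{eq:mvt} with $p'=q$ and $p\in C_n(q)$, and multiply the two lines by $q^n$ and $\la^n$ respectively. The left sides are then bounded. So, uniformly in $p\in C_n(q)$,
\begin{equation}\label{eq:zoom}
\begin{split}
\pi_q(\si^n\al(p))&=\pi_q(\si^n\al)+Bq^n(p-q)+o(1),\\
\psi_\la(\si^n\al(p))&=\ell_n(p)+o(1),\qquad\ell_n(p):=\psi_\la(\si^n\al)+A\la^n(\La(p)-\la).
\end{split}
\end{equation}
The set $\ell_n(C_n(q))$ is dense in an interval of length $A\la^n\mu(C_n(q))$. This interval lies in $[-1-o(1),1+o(1)]$, because $\si^n\al(p)\in\X_{\La(p)}$. In particular $\mu(C_n(q))=O(\la^{-n})$. Along a further subsequence, all these intervals contain a fixed open interval $J\subset[-1,1]$.

Let $c<\theta(q)$. By Lemma \ref{l:kappa} (ii) there are regular codes $x\prec y$ with values in $J$ such that $B^sR_q(x,y)/A>c$. Choose $p_n,p_n'\in C_n(q)$ with $\ell_n(p_n)\to\psi_\la(x)$ and $\ell_n(p_n')\to\psi_\la(y)$. Every limit point of $\si^n\al(p_n)$ is a code of $\psi_\la(x)$ in $\X_\la$. Since $x$ is regular, $\si^n\al(p_n)\to x$. In the same way $\si^n\al(p_n')\to y$. For $I_n=(p_n,p_n')$, \eqref{eq:zoom} now gives
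\[
Bq^n|I_n|\to\pi_q(y)-\pi_q(x)>0,\qquad A\la^n\mu(I_n)\to\psi_\la(y)-\psi_\la(x)>0.
\]
On $I_n$ the difference $D-s$ is exponentially small in $n$, while $\log|I_n|=O(n)$. Hence $\tau(I_n)/|I_n|^s\to1$, and
\[
\frac{\mu(I_n)}{\tau(I_n)}\to\frac{B^s}AR_q(x,y)>c.
\]
Let $I_n'$ be the convex hull of $C_n(q)$. Then $\mu(I_n)/\mu(I_n')$ is bounded away from zero. By Lemmas \ref{l:thin} and \ref{l:density} (ii), $\Delta\ge\theta$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Countable subsets of $\Omega$ are null for $\HH^D$. So Lemma \ref{l:thin}, Proposition \ref{p:param} and Lemma \ref{l:density} (i) give
\[
\HH^D(\B\cap E)=\int_{\B\cap E}\frac{d\mu}\theta=\int_{\B\cap E}\frac\La\theta\,dH.
\]
By Proposition \ref{p:phase},
\[
\frac\la{\theta(q)}=\frac{\la A}{B^s\kappa(q)}=w(q)\,\HH^s(\uu_q).
\]
This number is positive. It is at most $\la^2/(2\la-2)$, because $\kappa(q)\ge2(\la-1)A$ and $B\ge1/q$. The functions $A$ and $B$ are continuous on $\B_0$, so Lemma \ref{l:kappa} (iii) gives continuity at the points of $\B_1$.

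It remains to treat $\ub$. By \eqref{eq:ABK}, each point of $\Omega\setminus\overline\B$ has a neighbourhood $W$ with $\dim_H(\ub\cap W)<\inf_WD$, and then $\HH^D(\ub\cap W)=0$. Since $\overline\B\setminus\B$ is countable, $\HH^D((\ub\setminus\B)\cap\Omega)=0$.
\end{proof}

\section{Subsets of $\B$ and gauge functions}\label{sec:subsets}

We use the standard fact that $\dim_PE$ is the infimum of $\sup_i\overline{\dim}_BE_i$ over all countable decompositions $E=\bigcup E_i$, where $\overline{\dim}_B$ is the upper box dimension (see \cite{Fal}).

\begin{proof}[Proof of Theorem \ref{t2}]
After discarding a countable set we may assume that $E\subset\B_1$. We may also replace $H$ by $\La$. By countable stability it suffices to find, for each $q\in E$ and each $\ep\in(0,s)$, a neighbourhood $W$ of $q$ such that
\[
(s-\ep)\dim\La(E\cap W)\le\dim(E\cap W)\le(s+\ep)\dim\La(E\cap W)+\ep.
\]
The first inequality holds for small $W$, since by Lemma \ref{l:holder} the map $\La$ is H\"older continuous with exponent $s-\ep$ on $\B_0\cap W$.

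For the second, choose $N$ with $\log2<\ep N\log q_{KL}$, and take $\de$ from Lemma \ref{l:three}. Let $W=(a,b)\subset\Omega\cap(q-\de,q+\de)$ be so small that $\ell=\La(b)$ satisfies $\log\ell<(s+\ep)\log a$. Suppose that $Y\subset\B_0\cap W$ and $\diam\La(Y)\le\de\ell^{-jN}$ for some $j\ge1$. Lemma \ref{l:three}, applied with $n=0,N,\ldots,(j-1)N$, shows that $\al(Y)$ has at most $2^j$ prefixes of length $jN$. By \eqref{eq:diam}, $Y$ is covered by $2^j$ intervals of length $a^{1-jN}$. For $t>0$ we have
\[
2^j\big(a^{1-jN}\big)^{t'}=a^{t'}\ell^{-jNt},\qquad\textrm{where}\quad t'=\frac{t\log\ell+N^{-1}\log2}{\log a}\le(s+\ep)t+\ep.
\]
So for any $E'\subset E\cap W$, a cover of $\La(E')$ by short intervals of lengths $r_i$ yields a cover of $E'$ by short intervals whose lengths, raised to the power $t'$, have sum $O(\sum r_i^t)$. If the $r_i$ are all equal, then so are the new lengths. This proves the inequality for the Hausdorff and upper box dimensions of every $E'$, and hence also for the packing dimension.
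\end{proof}

To treat $\ub$ inside the plateaus of $H$, we quote the structure found by Allaart and Kong \cite[Theorems 1 and 3, Sections 2--4]{AK2}. A star refers to the alphabet $\set{0,1}$.

\begin{lemma}\label{l:AK}
There is a countable family of intervals $J$, each with an integer period $m=m(J)\ge1$, and a decomposition $\ub=\mathscr C\cup\B\cup\bigcup_J\B(J)$ with $\B(J)\subset J$, such that the following hold.
\begin{enumerate}[{\rm(i)}]
\item All but countably many points of $\mathscr C$ lie in intervals $J$ of arbitrarily large period.
\item For each $J$ there is a map $q\mapsto\hat q$ from $\ub\cap J$ to $(1,2]$ such that $\al(q)|_{mn}$ and $\al^*(\hat q)|_n$ determine each other for every $n$.
\item This map sends $\B(J)$ bijectively onto $\B^*$. At each $q\in\B(J)$ with $\hat q<2$, the local Hausdorff dimension of $\ub$ is $f(q)=H^*(\hat q)/(m\log q)$.
\end{enumerate}
\end{lemma}

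\begin{proof}[Proof of Theorem \ref{t3}]
In this proof $s=\dim_H(X\cap I)$. We have $s>0$, by \eqref{eq:KKLL} if $X=\B$, and because $\ub$ has positive dimension in every open interval that meets it \cite{KLLV} if $X=\ub$. We claim that
\begin{equation}\label{eq:claim}
X\cap I\textrm{ is a countable union of sets of upper box dimension less than }s.
\end{equation}

By Lemma \ref{l:AK} (ii) and \eqref{eq:diam}, $\overline{\dim}_B(\ub\cap J)\le\log2/(m\log q_{KL})$. So $\mathscr C$ is such a countable union. Next let $E$ be the set of $q\in\B(J)\cap I$ with $\hat q<2$. The argument below also covers $E=\B_0\cap I$, if we put $m=1$, $\hat q=q$, $f=D$ and omit the stars. In both cases $f\le s$ on $E$.

The points of $E$ with $f<s$ are covered by the sets
\[
\set{q\in E:q\ge a,\ H^*(\hat q)\le h},
\]
where $a>1$ and $h>0$ are rational and $h/(m\log a)<s$. On such a set, all the sequences $\al^*(\hat q)$ lie in one subshift $\vs_r^*$ of entropy at most $h$. By \eqref{eq:diam}, the set has upper box dimension at most $h/(m\log a)$.

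Now let $q_0\in E$ with $f(q_0)=s$. Then $s\le D(q_0)<1$ by \eqref{eq:ABK}. Let $E'$ be the set of $q\in E$ such that $f(q)=s$ and $(q,\hat q)$ lies in a small rectangle $(a,b)\times(a',b')$ around $(q_0,\hat q_0)$. Write $\hat E'$ for its image under $q\mapsto\hat q$. By \eqref{eq:diam} and \eqref{eq:psep}, the map $\hat q\mapsto q$ is H\"older continuous on $\hat E'$ with exponent $m\log a/\log b'$. On $E'$ we have $H^*(\hat q)=ms\log q$, so $\dim_PH^*(\hat E')=\dim_PE'$. Theorem \ref{t2} now gives
\[
\dim_PE'\le\frac{\log b'}{m\log a}\dim_P\hat E'\le\frac{\log b'}{m\log a}\cdot\frac{H^*(b')}{\log a'}\,\dim_PE'.
\]
As the rectangle shrinks, the factor on the right tends to $s<1$. So $\dim_PE'=0$ for a small rectangle. Countably many such sets cover $\set{q\in E:f(q)=s}$, and \eqref{eq:claim} follows.

Let $Y$ be a set with $\overline{\dim}_BY<t<s$. If $\limsup\log g(r)/\log r\ge s$, then $g(r)\le r^t$ along a sequence $r\to0$, so $\HH^g(Y)=0$. If the lower limit is at least $s$, then $g(r)\le r^t$ for all small $r$, so $\mathcal P^g(Y)=0$. Together with \eqref{eq:claim}, this proves the two vanishing statements.

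If the upper limit is less than some $t<s$, then $g(r)\ge r^t$ for all small $r$. So a set on which $\HH^g$ is $\si$-finite has Hausdorff dimension at most $t$. If the lower limit is less than some $t<s$, then $g(r)\ge r^t$ along a sequence, so sets of finite packing premeasure have lower box dimension at most $t$. Hence a set on which $\mathcal P^g$ is $\si$-finite also has Hausdorff dimension at most $t$. Since $\dim_H(X\cap I)=s$, the proof is complete.
\end{proof}

\section{Plateaus of the dimensional spectrum}\label{sec:plateaus}

In this section $c$ and $C$ denote positive constants depending only on $q$, and $y_n=\psi_\la(\si^n\al)$. Note that $D(p)\le D(q)$ is equivalent to $\La(p)\le p^s$.

\begin{lemma}\label{l:max}
The left endpoint $q$ of a plateau of $H$ is a strict local maximum of $D$.
\end{lemma}

\begin{proof}
The function $D$ is strictly decreasing on the plateau, so we only consider bases $p<q$. Since $\al$ is periodic, Lemma \ref{l:model} gives $1+y_n\ge c$ for all $n$. Let $p<q$ be a point of $\B_0$ close to $q$, and let $\al(p)$ and $\al$ split at $n$. By \eqref{eq:split} and \eqref{eq:diam},
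\[
C(\la-\La(p))\ge1-\psi_\la(\al(p))\ge\la^{-n}(1+y_n)\ge c\,(q-p)^s.
\]
The inequality between the outer terms extends by continuity to the left endpoints of the nearby plateaus, and from them to these plateaus. So it holds for all $p<q$ close to $q$. As $s<1$, we obtain $\La(p)<p^s$.
\end{proof}

\begin{proposition}\label{p:nomax}
No point $q\in\B_0$ is a local maximum of $D$.
\end{proposition}

\begin{proof}
Suppose that $\La(p)\le p^s$ near $q$. Then, for $p$ close to $q$,
\begin{equation}\label{eq:max}
\la-\La(p)\ge c\,(q-p)\quad\textrm{if }p<q,\qquad\La(p)-\la\le C(p-q)\quad\textrm{if }p>q.
\end{equation}
Put $\rho=\la/q<1$. We show that the first inequality keeps the numbers $y_n$ away from $-1$, while the second brings some of them too close to $-1$.

For large $n$ choose $p\in\B_0$ with
\[
2(1+y_n)<A\la^n(\la-\La(p))<3(1+y_n).
\]
If $p$ belonged to $C_n(q)$, then \eqref{eq:mvt} would give
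\[
\psi_{\La(p)}(\si^n\al(p))=\psi_\la(\si^n\al(p))+O(\la-\La(p))=y_n-(A+o(1))\la^n(\la-\La(p))<-1,
\]
which contradicts $\al(p)\in\X_{\La(p)}$. So $\al(p)$ and $\al$ split at or before $n$, and $q-p\ge cq^{-n}$ by \eqref{eq:psep}. Now \eqref{eq:max} yields
\begin{equation}\label{eq:away}
1+y_n\ge c\rho^n.
\end{equation}
Since every $y_n$ exceeds $-1$, we may decrease $c$ so that this holds for all $n\ge0$.

Next let $\la_n=\sup\La(C_n(q))$. As $\al$ is continuous at $q$, we have $\la_n>\la$. By \eqref{eq:diam} and \eqref{eq:max}, $\la_n-\la\le Cq^{-n}$. So there are arbitrarily large $n$ with $\la_n<\la_{n-1}$. Take such an $n$ and put $\la'=\la_{n-1}$. Let $b$ and $b'$ be the limits of $\al(p)$, $p\in\B_0$, as $\La(p)\nearrow\la'$ and as $\La(p)\searrow\la'$ respectively. Both are codes of $1$ in $\X_{\la'}$, and $\si^jb\lle b$ for all $j$. By the choice of $n$,
\[
b|_{n-1}=\al|_{n-1},\qquad b_n>\al_n,
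\]
and $b'\succ b$ splits from $b$ at some $k\le n-1$. Moreover, $k\to\f$ as $n\to\f$, because $b'\to\al$.

Put $z_j=\psi_{\la'}(\si^jb)$. For $j<n$,
\begin{equation}\label{eq:close}
z_j-y_j=\la^j\big(\psi_\la(b)-\psi_{\la'}(b)\big)+O(\la'-\la)=O(\rho^n).
\end{equation}
Since $b_n>\al_n$, it follows that
\[
z_n=\la'z_{n-1}-(2b_n-M)\le y_n-2+C\rho^n\le-1+C\rho^n.
\]
By Lemma \ref{l:codes} (ii) applied to $b\prec b'$, the sequence $\si^kb$ is also a code of $1$. Recall that $\si^kb\lle b$. If these two codes agree in their first $n-k$ digits, then $z_{n-k}=z_n$. Otherwise they split at some $j\le n-k$, and Lemma \ref{l:codes} (ii) gives $z_j=-1$. In both cases $1+z_j\le C\rho^n$ for some $j\le n-k$. By \eqref{eq:away} and \eqref{eq:close},
\[
c\rho^{n-k}\le1+y_j\le C\rho^n.
\]
This is impossible when $k$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
(i) No point of $(p_L,p_R]$ is a local maximum, since $D$ is strictly decreasing on $[p_L,p_R]$. The rest follows from Lemma \ref{l:max} and Proposition \ref{p:nomax}.

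(ii) Let $[a,r]\subset\Omega$ be a plateau of $\phi$. By \eqref{eq:phi}, we have $D<D(a)$ on $(1,a)$ and $D\le D(a)$ on $[a,r]$, and $r=\inf\set{q>a:D(q)>D(a)}$. By (i), $a$ is a left endpoint $p_L$, and it has the stated property.

Conversely, let $p_L$ have that property. By (i), the maximum of $D$ on $[q_{KL},p_L]$ is attained only at $p_L$. Since $D$ decreases on $[p_L,p_R]$, a plateau of $\phi$ begins at $p_L$.

Finally, let $[p_L',p_R']$ be any plateau of $H$. We cannot have $r\in[p_L',p_R')$, since $D$ would then decrease just to the right of $r$. Nor can we have $r=p_R'$, since $D$ would then exceed $D(r)=\phi(r)$ just to the left of $r$. So $r\in\B$.

(iii) For $a<b$ in $\Omega$, \eqref{eq:phi} gives
\[
0\le\phi(b)-\phi(a)\le\frac{H(b)-H(a)}{\log q_{KL}}.
\]
Thus $d\phi$ is absolutely continuous with respect to $dH$, and its support $\mathscr R$ in $\Omega$ lies in $\overline\B$. If an open interval $W$ meets $\mathscr R$, then $H(\mathscr R\cap\B\cap W)$ has positive Lebesgue measure. Theorem \ref{t2} therefore gives the local dimension of $\mathscr R$. No right endpoint $p_R$ belongs to $\mathscr R$, because $D(p_R)<\phi(p_R)$. These endpoints are dense in $\overline\B$, and $\mathscr R$ is closed in $\Omega$. Hence $\mathscr R$ is nowhere dense in $\overline\B$.
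\end{proof}

\section{Final remarks}\label{sec:final}

The integrand in Theorem \ref{t1} can be discontinuous at an excluded base. Let $M=2k$ and $\al(q)=(k+1)k^\f$. This is the base $q_T\in\B$ of \cite{ABBK}. Here $\la=2$, $P(t)=1-t$ and $\Z=\set{0,1}^{\mathbb N}$, so
\[
R_q(\Theta u,\Theta v)=2\,\frac{\pi_2(v)-\pi_2(u)}{\big((q-1)(\pi_q(v)-\pi_q(u))\big)^s}.
\]
The natural measure on the symmetric Cantor set in $[0,1]$ with ratio $1/q$ gives each interval $I$ mass at most $|I|^s$. Hence $\kappa(q)\le2$. On the other hand, for $p>q$ in $\B_0$, Lemma \ref{l:cover} gives $\kappa(p)\ge R_p(\overline{\al(p)},\al(p))$. The right side tends to $2^{2-s}>2$ as $p\searrow q$.

Theorem \ref{t4} shows that every plateau of $\phi$ in $\Omega$ begins at a base $p_L$ with periodic $\al(p_L)$. It selects these bases by comparing dimensions, and it does not give a combinatorial test.

\medskip
\noindent\textbf{Question 1.} Is there a combinatorial condition on the period block of $\al(p_L)$ which decides whether a plateau of $\phi$ begins at $p_L$?

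\medskip
Theorem \ref{t3} rules out an exact packing gauge that does not depend on the position.

\medskip
\noindent\textbf{Question 2.} Is $dH$ equivalent to a packing measure on $\B$ with a gauge of the form $r^{D(q)}L(r)$, where $L$ is slowly varying?

\end{document}
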